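\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mold}{{\rm Mold}}
\newcommand{\M}{{\rm M}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\End}{{\rm End}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cJ}{{\mathcal J}}

\begin{document}

\title[Components of the moduli of subalgebras]
{Connected and irreducible components of the moduli of subalgebras of the full matrix ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14D22; Secondary 16E40, 16S50, 16S80.}
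\keywords{Moduli of molds, Subalgebra, Connected component, Rigid subalgebra, Hochschild cohomology}

\begin{abstract}
Let $\Mold_{n,d}$ be the projective scheme over $\ZZ$ which parametrizes rank $d$ subalgebras of $\M_n$. We classify its connected components for all $n$ and $d$. They are indexed by explicit coloured compositions of $n$, and they remain connected over every field. In particular, $\Mold_{n,d}$ is non-empty and connected if and only if $d\le n$, or $d=n^2$, or $(n,d)$ is one of $(2,3)$, $(3,6)$, $(4,12)$, $(8,48)$. We also show that, when $d/n^2$ stays away from $0$ and $1$, the number of irreducible components over any algebraically closed field $k$ is $\exp(\Theta(n^4))$. This order is already attained by the orbit closures of subalgebras $A$ with $H^1(A,\M_n(k)/A)=0$.
\end{abstract}

\maketitle

\section{Introduction}

A {\it mold} of degree $n$ and rank $d$ over a commutative ring $R$ is a unital $R$-subalgebra of $\M_n(R)$ which is a direct summand of constant rank $d$. Molds are parametrized by a closed subscheme $\Mold_{n,d}$ of the Grassmann scheme ${\rm Grass}(d,\M_n)$ over $\ZZ$ (\cite{Nakamoto}). Nakamoto and Torii \cite{NT} showed that the Hochschild cohomology $H^{\ast}(A,\M_n(k)/A)$ controls this scheme near a point $A$. Their purpose was to describe $\Mold_{n,d}$ as a whole. In this article, we answer two global questions for arbitrary $n$: what the connected components are, and how fast the number of irreducible components grows.

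A {\it type} $\tau$ of degree $n$ consists of the following data:
\begin{enumerate}
\item a decomposition of $\{1,\ldots,n\}$ into consecutive intervals $I_1,\ldots,I_s$;
\item a choice of some intervals of length $\ge 2$, which are called {\it full};
\item a partition of the set of the other intervals into classes, called {\it colours}, such that $I_a$ and $I_{a+1}$ never have the same colour;
\item for each colour $c$, an integer $\delta_c$ with $0\le\delta_c\le\sum_{I\in c}\binom{|I|}{2}$.
\end{enumerate}
The {\it rank} of $\tau$ is
\begin{equation}\label{eq:rank}
\sum_{a<b}|I_a||I_b|+\sum_{I\ {\rm full}}|I|^2+\sum_c(1+\delta_c).
\end{equation}
Each type $\tau$ gives an explicit mold $A_\tau\subseteq\M_n(\ZZ)$ of this rank (Definition~\ref{def:Atau}).

\begin{theorem}[Theorem~\ref{th:connected}]\label{th:main1}
The connected components of $\Mold_{n,d}$ are in bijection with the types of degree $n$ and rank $d$: each component contains $A_\tau$ for exactly one $\tau$. All fibres of each component over ${\rm Spec}\,\ZZ$ are non-empty and geometrically connected.
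\end{theorem}

\noindent Thus the type is a complete deformation invariant of a subalgebra of $\M_n$, as the Hilbert polynomial is for a subscheme of projective space by Hartshorne's theorem \cite{Hartshorne}. Counting types, we obtain:

\begin{corollary}[Corollaries~\ref{cor:criterion} and \ref{cor:count}]\label{cor:main}
Let $1\le d\le n^2$. Then $\Mold_{n,d}$ is non-empty and connected if and only if
\[
d\le n,\quad\mbox{or}\quad d=n^2,\quad\mbox{or}\quad (n,d)\in\{(2,3),(3,6),(4,12),(8,48)\}.
\]
Whenever $\Mold_{n,d}$ is non-empty, the number $c_{n,d}$ of its connected components satisfies
\[
\log c_{n,d}=\big(n-\sqrt{|2d-n^2|}\,\big)\log n+O(n\log\log n).
\]
\end{corollary}

Let $k$ be an algebraically closed field. We call a subalgebra $A\subseteq\M_n(k)$ {\it rigid} if $H^1(A,\M_n(k)/A)=0$. The orbit of a rigid subalgebra is open by \cite[Theorem~1.3]{NT}, so its closure is an irreducible component. Let ${\rm rig}_{n,d}(k)$ be the number of conjugacy classes of rigid $d$-dimensional subalgebras, and let ${\rm irr}_{n,d}(k)$ be the number of irreducible components of $\Mold_{n,d}\otimes k$.

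\begin{theorem}[Theorem~\ref{th:irreducible}]\label{th:main2}
For $0<\eta<1/2$, there exist $c>0$ and $n_0$ such that
\[
2^{cn^4}\le{\rm rig}_{n,d}(k)\le{\rm irr}_{n,d}(k)\le 2^{n^2}3^{n^4/4}
\]
for every algebraically closed field $k$, every $n\ge n_0$, and every $d$ with $\eta n^2\le d\le(1-\eta)n^2$.
\end{theorem}

\noindent Up to the constant in the exponent, there are therefore as many rigid subalgebras as there are linear subspaces of $\M_n({\mathbb F}_2)$. For comparison, the incidence algebras of posets, which are rigid by \cite[Section~4]{NT}, give $2^{n^2/4+o(n^2)}$ classes (\cite{KR}). We do not determine the best constant $c$.

The schemes $\Mold_{2,d}$ are described in \cite{Nakamoto}, where it is also proved that the orbit of a parabolic subalgebra is a connected component. In our terms, parabolic subalgebras are the $A_\tau$ in which every colour consists of a single point. A description of $\Mold_{3,d}$ is announced in \cite{NT}, and the tangent space at the algebra of upper triangular matrices with constant diagonal is computed in \cite{INT}. Sistko \cite{Sistko} studies varieties of subalgebras of general finite-dimensional algebras, and finds the irreducible components for maximal subalgebras of basic algebras. We know of no earlier classification of the connected components of $\Mold_{n,d}$ for general $n$.

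Our proofs borrow several known ideas. Unipotent fixed points were used to study connectedness by Fogarty \cite{Fogarty} and Horrocks \cite{Horrocks}. The quadratic weights in Section~\ref{subsection:equations} come from Strassen's degeneration of the matrix multiplication tensor \cite{Strassen}. The encoding of ring operations by subspaces is due to von Staudt and von Neumann \cite{vonNeumann}; see \cite{Vakil} for its use in moduli theory. The exponent $n^4$ arises because we apply this encoding to subspaces of a space of matrices, whose dimension is of order $n^2$.

\bigskip

The paper is arranged as follows. Section 2 collects facts on fixed points and first-order deformations. In Section 3, we find all subalgebras normalized by the unitriangular group, and deduce Theorem~\ref{th:main1} and Corollary~\ref{cor:main}. In Section 4, we construct a system of matrix equations of bounded size with many simple solutions. In Section 5, we turn these solutions into rigid subalgebras and prove Theorem~\ref{th:main2}. Section 6 contains tables for $n\le4$.

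\bigskip

Throughout, $k$ is an algebraically closed field of arbitrary characteristic, and $k[\epsilon]$ is the ring of dual numbers. Subalgebras of $\M_n(k)$ contain the identity matrix $1$. We write $E_{ij}$ for the matrix units. Varieties may be reducible.

\section{Preliminaries on fixed points and deformations}

In this section, we recall two fixed point theorems and prepare some tools for proving rigidity. Borel's theorem says that a connected solvable linear algebraic group acting on a non-empty projective variety has a fixed point. For unipotent groups there is a stronger statement.

\begin{theorem}[\cite{Horrocks}]\label{th:horrocks}
If a connected unipotent algebraic group acts on a non-empty connected projective variety over $k$, then the fixed locus is non-empty and connected.
\end{theorem}

Let $X$ be a subspace of a finite-dimensional vector space $W$. A {\it lift} of $X$ is a direct summand $X'$ of $W[\epsilon]=W\otimes k[\epsilon]$ which reduces to $X$ modulo $\epsilon$. The lift $X[\epsilon]$ is called {\it trivial}. By Nakayama's lemma, a submodule of $X'$ which maps onto $X$ equals $X'$.

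\begin{lemma}\label{lemma:lifts}
Let $X'$ and $Y'$ be lifts of $X$ and $Y$. A lift of $X+Y$ which contains $X'$ and $Y'$ equals $X'+Y'$. A lift of $X\cap Y$ which is contained in $X'$ and $Y'$ equals $X'\cap Y'$.
\end{lemma}

\begin{proof}
The first statement follows from Nakayama's lemma. Let $Z'$ be a lift as in the second. The map of free modules $W[\epsilon]/Z'\to W[\epsilon]/X'\oplus W[\epsilon]/Y'$ is injective modulo $\epsilon$, and hence injective.
\end{proof}

A {\it deformation} of a subalgebra $A\subseteq\M_n(k)$ is a lift $A'$ which is a subalgebra of $\M_n(k[\epsilon])$. By \cite[Section~3.2]{NT}, $A$ is rigid if and only if every deformation is conjugate to $A[\epsilon]$ by a matrix congruent to $1$ modulo $\epsilon$. All conjugations over $k[\epsilon]$ below are by such matrices.

\begin{lemma}\label{lemma:idempotents}
Let $e_1,\ldots,e_s\in A$ be orthogonal idempotents with sum $1$. Every deformation of $A$ is conjugate to one of the form $\bigoplus_{a,b}A'_{ab}$, where $A'_{ab}$ is a lift of $e_aAe_b$ in $e_a\M_n(k[\epsilon])e_b$.
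\end{lemma}

\begin{proof}
Lift the $e_a$ to orthogonal idempotents $e'_a\in A'$ with sum $1$. Then $P=\sum_ae'_ae_a$ satisfies $P\equiv1$ and $P^{-1}e'_aP=e_a$. Hence $P^{-1}A'P$ contains all $e_a$.
\end{proof}

For subalgebras $A_i\subseteq\M_{n_i}(k)$, we set
\[
A_1\ast A_2=\begin{pmatrix}A_1&\M_{n_1,n_2}(k)\\0&A_2\end{pmatrix}\subseteq\M_{n_1+n_2}(k).
\]

\begin{lemma}\label{lemma:series}
A subalgebra containing all diagonal matrices is rigid. If $A_1$ and $A_2$ are rigid, then so is $A_1\ast A_2$. The conjugacy class of $A_1$ is determined by $n_1$ and the conjugacy class of $A_1\ast A_2$.
\end{lemma}

\begin{proof}
The zero space and the whole space have only trivial lifts. Hence the first two statements follow from Lemma~\ref{lemma:idempotents}. An $(A_1\ast A_2)$-stable subspace either lies in $k^{n_1}$ or contains it. So $k^{n_1}$ is the only stable subspace of dimension $n_1$, and $A_1$ is the image of $A_1\ast A_2$ in its endomorphism ring.
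\end{proof}

\section{The connected components of the moduli of molds}

In this section, we prove Theorem~\ref{th:main1}. Let $U\subseteq{\rm GL}_n(k)$ be the group of upper unitriangular matrices, acting on subalgebras by conjugation. We describe its fixed points in Section~\ref{subsection:fixed}, find the connected components in Section~\ref{subsection:components}, and count them in Section~\ref{subsection:count}.

\subsection{$U$-stable subalgebras}\label{subsection:fixed}

Let $\tau$ be a type. Denote by ${\mathfrak q}$ the span of the $E_{ij}$ with $i\in I_a$, $j\in I_b$, $a<b$. For an interval $I$, let $\M_I$ be the span of the $E_{ij}$ with $i,j\in I$, let $e_I$ be its identity, and let $\fn_I$ be its strictly upper triangular part. For a colour $c$, put $e_c=\sum_{I\in c}e_I$ and $\fn_c=\bigoplus_{I\in c}\fn_I$.

Let $\Phi_c$ be the set of pairs $(i,j)$ with $E_{ij}\in\fn_c$. We order it by $(i,j)\le(i',j')$ if $i'\le i$ and $j\le j'$. An upper set in $\Phi_c$ spans a two-sided ideal of $\fn_c$.

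\begin{definition}\label{def:Atau}\rm
Let $Y_c$ be the projective variety of $\delta_c$-dimensional subspaces $\fa_c\subseteq\fn_c$ which are closed under multiplication and under conjugation by $1+\fn_c$. Let $Y_\tau\cong\prod_cY_c$ be the set of subspaces
\begin{equation}\label{eq:normalform}
{\mathfrak q}\oplus\bigoplus_{I\ {\rm full}}\M_I\oplus\bigoplus_c(ke_c\oplus\fa_c)\qquad(\fa_c\in Y_c).
\end{equation}
We define $A_\tau$ by taking for $\fa_c$ the span of the first $\delta_c$ matrix units of $\fn_c$, listed by decreasing $j-i$ and then by increasing $i$. The same basis defines $A_\tau$ over $\ZZ$.
\end{definition}

Each space (\ref{eq:normalform}) is a $U$-stable subalgebra of dimension (\ref{eq:rank}), as one sees modulo ${\mathfrak q}$. It also determines $\tau$. Indeed, the entries below the diagonal give the full intervals. Two of the remaining indices $i,j$ have the same colour if and only if $a_{ii}=a_{jj}$ for all elements $a$ of the subalgebra. The coloured intervals are then the maximal runs of one colour, and $\delta_c=\dim\fa_c$.

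\begin{proposition}\label{prop:fixed}
Every $U$-stable subalgebra $A\subseteq\M_n(k)$ lies in $Y_\tau$ for some $\tau$.
\end{proposition}

\begin{proof}
For $i<j$, $a\in A$ and $t\in k$, the matrix $(1+tE_{ij})a(1-tE_{ij})$ lies in $A$. Since $k$ is infinite, we obtain
\begin{equation}\label{eq:bracket}
[E_{ij},a]\in A\quad\mbox{and}\quad a_{ji}E_{ij}\in A\qquad(i<j).
\end{equation}

Choose a composition series of the $A$-module $k^n$. The $A$-stable flags with the same dimensions form a non-empty projective variety with a $U$-action. By Borel's theorem, one of them is $U$-stable, and hence consists of standard coordinate subspaces. It is again a composition series, since it has the same length. Thus $A$ is block upper triangular, and it maps onto each diagonal block by Burnside's theorem.

We declare the blocks of size $\ge2$ to be the full intervals. Each remaining index $i$ gives a character $\chi_i(a)=a_{ii}$ of $A$. We colour these indices by their characters, and take the maximal runs of one colour as the other intervals.

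First, let $\{\alpha,\ldots,\omega\}$ be a full interval. Some $a\in A$ has $a_{\omega\alpha}\ne0$, so $E_{\alpha\omega}\in A$ by (\ref{eq:bracket}). Taking brackets, we get $E_{ij}\in A$ for $i\le\alpha$ and $j\ge\omega$. The first $\alpha$ standard column vectors generate the span of the first $\omega$ as a left $A$-module, and the analogous statement holds for row vectors. Multiplying by $A$ on both sides, we conclude that
\begin{equation}\label{eq:full}
E_{ij}\in A\qquad(i\le\omega,\ j\ge\alpha).
\end{equation}

Next, let $i$ and $i+1$ have different colours. Let $H$ be the span of the $E_{pq}$ with $p\le i<q$, and let ${\mathfrak u}$ be the space of strictly upper triangular matrices. Then $[{\mathfrak u},H]$ is spanned by these $E_{pq}$ other than $E_{i,i+1}$. Choose $a\in A$ with $a_{ii}\ne a_{i+1,i+1}$. The element $[E_{i,i+1},a]$ of $A\cap H$ has a non-zero $(i,i+1)$-entry, so $H=(A\cap H)+[{\mathfrak u},H]$. Since ${\mathfrak u}$ preserves $A\cap H$ and acts nilpotently, iteration gives $H\subseteq A$.

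Together with (\ref{eq:full}), this shows that $A$ contains ${\mathfrak q}$ and $\M_I$ for all full $I$. Hence
\[
A={\mathfrak q}\oplus\bigoplus_{I\ {\rm full}}\M_I\oplus A_0,\qquad A_0\subseteq\prod_{I\ {\rm coloured}}(ke_I\oplus\fn_I).
\]
Distinct characters are linearly independent, so the image of the algebra $A_0$ in $\prod_Ike_I$ is $\bigoplus_cke_c$. Each $e_c$ lifts to an idempotent of $A_0$. The rings $ke_I\oplus\fn_I$ are local, so this idempotent is $e_c$ itself. Therefore $A_0=\bigoplus_c(ke_c\oplus\fa_c)$ with $\fa_c=A\cap\fn_c$. Setting $\delta_c=\dim\fa_c$, we have $\fa_c\in Y_c$.
\end{proof}

\begin{lemma}\label{lemma:Yconnected}
The variety $Y_\tau$ is connected.
\end{lemma}

\begin{proof}
It suffices to treat $Y_c$. The diagonal torus acts on $Y_c$, and each connected component contains a fixed point. A fixed point is spanned by matrix units. By the bracket argument in (\ref{eq:bracket}), their positions form an upper set of $\Phi_c$.

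Let $F\ne F'$ be upper sets of size $\delta_c$. Choose $p$ minimal in $F\setminus F'$, and $p'$ maximal in $F'\setminus F$. Then $p$ is minimal in $F$. The upper set $F\setminus\{p\}$ contains every element which is strictly larger than $p$ or than $p'$. Hence the spaces
\[
\langle E_q\mid q\in F\setminus\{p\}\rangle\oplus k(\lambda E_p+\mu E_{p'})\qquad([\lambda:\mu]\in{\mathbb P}^1)
\]
are two-sided ideals of $\fn_c$. They form a line in $Y_c$ which joins $F$ to the upper set $(F\setminus\{p\})\cup\{p'\}$. By induction on $|F\setminus F'|$, all fixed points lie in one connected component.
\end{proof}

\subsection{The classification over $\ZZ$}\label{subsection:components}

\begin{theorem}\label{th:connected}
There is a decomposition $\Mold_{n,d}=\coprod_\tau\Mold_\tau$ into open and closed subschemes, where $\tau$ runs over the types of degree $n$ and rank $d$. The scheme $\Mold_\tau$ contains the section $A_\tau$, is connected, and has geometrically connected fibres over ${\rm Spec}\,\ZZ$.
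\end{theorem}

\begin{proof}
We first work over $k$. By Proposition~\ref{prop:fixed} and Lemma~\ref{lemma:Yconnected}, the $U$-fixed locus of $\Mold_{n,d}\otimes k$ is the disjoint union of the finitely many non-empty connected closed sets $Y_\tau$. Each connected component of $\Mold_{n,d}\otimes k$ is $U$-stable. By Theorem~\ref{th:horrocks}, it contains exactly one $Y_\tau$, and hence exactly one $A_\tau$.

The points $A_\tau$ are rational over the prime field. So the connected components of each fibre of $\Mold_{n,d}\to{\rm Spec}\,\ZZ$ are geometrically connected, and are indexed by the types. This assigns a type to every point of $\Mold_{n,d}$.

Let $Z$ be the closure, with its reduced structure, of the component of type $\tau$ of the generic fibre. It is projective and flat over $\ZZ$. Its generic fibre is reduced and connected and has a rational point, so $H^0(Z,{\mathcal O}_Z)=\ZZ$. By Zariski's connectedness theorem, all fibres of $Z$ are connected. Since $Z$ contains the section $A_\tau$, all points of $Z$ have type $\tau$.

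An irreducible component of $\Mold_{n,d}$ lies either in such a $Z$ or in a closed fibre. Hence the type is constant on each of the finitely many irreducible components, and the locus $\Mold_\tau$ of type $\tau$ is open and closed. It is connected because it has a section and connected fibres.
\end{proof}

\begin{remark}\rm
To find the component containing a given subalgebra $A$, take any $U$-fixed point in the closure of its orbit and read off its type from (\ref{eq:normalform}). The theorem shows that the answer is independent of the choice. For example, an algebra (\ref{eq:normalform}) with a full interval or with two intervals is not commutative. Hence all commutative subalgebras of a given dimension lie in one connected component.
\end{remark}

\subsection{The number of connected components}\label{subsection:count}

We call $d-\binom{n+1}{2}$ the {\it excess} of a type of degree $n$ and rank $d$. Placing two types side by side, with disjoint sets of colours, gives a type $\tau\ast\tau'$. Both degree and excess are additive under this operation.

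A partition $\pi$ of the set $\{1,\ldots,\nu\}$ into $j$ classes gives a type $\tau_\pi$ without full intervals: colour the points by their classes, and take all $\delta_c$ maximal. Its excess is $j-\nu$. The types of degree $\nu$ consisting of one coloured interval have all excesses from $1-\binom{\nu+1}{2}$ to $1-\nu$.

\begin{lemma}\label{lemma:excess}
Let $m_1,\ldots,m_b\ge2$ and $\nu=n-\sum m_i\ge0$. The excesses of the types of degree $n$ whose full intervals have lengths $m_1,\ldots,m_b$ are exactly the numbers $\sum_i\binom{m_i}{2}-f$, where $f=0$ if $\nu=0$, and $0\le f<\binom{\nu+1}{2}$ if $\nu>0$.
\end{lemma}

\begin{proof}
The number $f$ is the codimension of the part of $A_\tau$ supported on the $\nu$ coloured indices, inside the algebra of upper triangular $\nu\times\nu$ matrices. This part contains the identity, which gives the bounds. Conversely, the types above realize every such $f$ in degree $\nu$, and we may place the full intervals beside them.
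\end{proof}

\begin{corollary}\label{cor:criterion}
For $1\le d\le n^2$, the scheme $\Mold_{n,d}$ is non-empty and connected if and only if $d\le n$, or $d=n^2$, or $(n,d)\in\{(2,3),(3,6),(4,12),(8,48)\}$.
\end{corollary}

\begin{proof}
The case $d=n^2$ is clear. A type with a full interval or with two intervals has rank at least $n+1$, so there is exactly one type of each rank $d\le n$. Let $n<d<n^2$, and let $\tau$ be a type of rank $d$, with $b,m_i,\nu,f$ as in Lemma~\ref{lemma:excess}. We look for a second type of the same rank.

Suppose that $b=0$ and $f>0$. Then $1\le d-n<\binom n2$. There is a type $\tau'$ of degree $n-1\ge2$ and rank $d-n$ in which the first and last points have the same colour: take a single interval or a suitable $\tau_\pi$. Adding a point of a new colour on the left or on the right gives two different types of rank $d$. If $b=f=0$ and $n\ge4$, then $b=1$, $m_1=2$, $f=1$ gives a second type. The remaining cases with $b=0$ are $(2,3)$ and $(3,6)$.

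Suppose that $b\ge1$. The proof of Lemma~\ref{lemma:excess} allows us to put the full intervals in any order, and the coloured points on either side. So we may assume that $\nu=0$, $b\ge2$, and all $m_i$ equal $m$. The following replacements preserve degree and excess:
\[
\begin{array}{ll}
(2,2,2)\to(3),\ \nu=3,\ f=0;\qquad&(4,4,4)\to(7),\ \nu=5,\ f=3;\\
(6,6)\to(8,2,2),\ \nu=f=0;&(8,8)\to(11,2),\ \nu=3,\ f=0.
\end{array}
\]
For $m\notin\{2,4,6,8\}$, replace $(m,m)$ by one full interval of length $\mu$, where $\mu$ is minimal with $f=\binom\mu2-m(m-1)\ge0$, together with $\nu=2m-\mu$ coloured points. For $m=3,5,7,9$, we get $(\nu,f)=(2,0),(3,1),(4,3),(5,6)$. For $m\ge10$, we have $\mu<\sqrt2m+1$, and hence
\[
f\le\mu-2<\sqrt2m-1<\tfrac12(2-\sqrt2)m\big((2-\sqrt2)m-1\big)<\tbinom{\nu+1}{2}.
\]
Only $(m_1,m_2)=(2,2)$ and $(4,4)$ are left, that is, $(n,d)=(4,12)$ and $(8,48)$.

It remains to check uniqueness in the four cases. For $(8,48)$, the excess is $12$. The lists of lengths with $\sum\binom{m_i}{2}\ge12$ are $(8)$, $(7)$, $(6,2)$, $(6)$, $(5,3)$, $(4,4)$. Their least excesses are $28,21,16,13,13,12$. For $(4,12)$, the excess is $2$, and the lists $(4),(3),(2,2)$ give only $6,3,2$. For $n\le3$, a full interval forces a positive excess, so excess $0$ belongs only to the upper triangular algebra.
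\end{proof}

\begin{corollary}\label{cor:count}
If $n\ge3$ and $\Mold_{n,d}\ne\emptyset$, then $\log c_{n,d}=\sigma\log n+O(n\log\log n)$, where $\sigma=n-\sqrt{|2d-n^2|}$ and the implied constant is absolute.
\end{corollary}

\begin{proof}
For a type with $s$ intervals, (\ref{eq:rank}) gives
\[
|2d-n^2|\le\sum_a|I_a|^2\le(n-s+1)^2+n.
\]
Hence $s\le\sigma+\sqrt n+1$. There are at most $2^n$ choices each for the intervals, for the full intervals, and for the $\delta_c$; for the last, use $1+\binom r2\le2^r$. There are at most $n^s$ colourings. This proves the upper bound.

Put $e=d-\binom{n+1}{2}$. Let $\mu\ge2$ be minimal with $\binom\mu2\ge e+n$, and let $\nu$ be minimal with $\binom{\nu+1}{2}>\binom\mu2-e$. Then $\mu+\nu=\sqrt{2|e|}+O(\sqrt n)$, so $s=n-\mu-\nu$ equals $\sigma+O(\sqrt n)$. The lower bound is trivial if $s<3$. Otherwise, let $\pi$ be any partition of $\{1,\ldots,s\}$, say with $j$ classes. The number $f=\binom\mu2-e-(s-j)$ satisfies $0\le f<\binom{\nu+1}{2}$. Place side by side $\tau_\pi$, a full interval of length $\mu$, and a type of degree $\nu$ and excess $-f$. The result has rank $d$, and it determines $\pi$. So $c_{n,d}$ is at least the Bell number $B_s$, and
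\[
\log B_s=s\log s+O(s\log\log s)=\sigma\log n+O(n\log\log n).\qedhere
\]
\end{proof}

\section{Matrix equations with many simple solutions}

In this section, we construct the equations behind Theorem~\ref{th:main2}. We begin with equations in $N\times N$ matrices which depend on a parameter $t$. We then specialize $t$ to a root of unity, and force the coefficients by a bounded number of further equations. Rows and columns are now numbered from $0$. A solution of a square polynomial system is {\it simple} if the Jacobian determinant does not vanish there.

\subsection{A system depending on a parameter}\label{subsection:equations}

Define $N\times N$ matrices over $\ZZ[t^{\pm1}]$ by
\begin{gather*}
D=\diag(t^i),\qquad Q=\diag(t^{i^2}),\qquad K=D^{2N+2},\qquad G_0=(t^{-2ij}),\\
G_1=G_0D^{-2N},\qquad F_0=QG_0Q,\qquad F_1=t^{N^2}D^{-2N}F_0D^{2N}.
\end{gather*}
We consider the following equations in four unknown $N\times N$ matrices:
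\begin{equation}\label{eq:system}
\begin{gathered}
x_1=t^{N^2+1}K^{-1}x_0K,\qquad y_1=tD^2y_0K^{-1},\\
F_0y_0+F_1y_1=x_0G_0+x_1G_1=x_0y_0+x_1y_1.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemma:tzero}
After multiplying the unknown entries and the equations by powers of $t$, the system $(\ref{eq:system})$ has coefficients in $\ZZ[t]$ of degree at most $4N^2$. It consists of $3N^2$ linear and $N^2$ quadratic equations in $4N^2$ unknowns, and at $t=0$ it has $2^{N^2}$ simple solutions over any field.
\end{lemma}

\begin{proof}
Let $0\le i,l<N$ and $0\le j<2N$. The $N\times2N$ matrix $(F_0\ F_1)$ has entries $t^{(j-i)^2}$. The $2N\times N$ matrix with blocks $G_0,G_1$ has entries $t^{-2jl}$. Arrange $x_0,x_1$ and $y_0,y_1$ in the same way, and write their entries as $t^{(j-i)^2}u_{ij}$ and $t^{-2jl}v_{jl}$. The first line of (\ref{eq:system}) becomes
\begin{equation}\label{eq:fold}
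u_{i,j+N}=t^{2(j-i)+1}u_{ij},\qquad v_{j+N,l}=t^{2(j-l)+1}v_{jl}\qquad(0\le j<N).
\end{equation}
Since $(j-i)^2-2jl=(j-i-l)^2-l^2-2il$, the second line becomes
\begin{equation}\label{eq:product}
\sum_jt^{(j-i-l)^2}(u_{ij}-v_{jl})=0,\qquad\sum_jt^{(j-i-l)^2}u_{ij}(v_{jl}-1)=0.
\end{equation}
Move the negative powers of $t$ in (\ref{eq:fold}) to the other side, and set $t=0$. Then (\ref{eq:fold}) says that $u_{ij}=0$ unless $i\le j<i+N$, and that $v_{jl}=0$ unless $l\le j<l+N$. The remaining unknowns are the $u_{i,i+l}$ and $v_{i+l,l}$. For each pair $(i,l)$, the equations (\ref{eq:product}) read
\[
u_{i,i+l}=v_{i+l,l},\qquad u_{i,i+l}(v_{i+l,l}-1)=0.
\]
These have the two simple solutions $(0,0)$ and $(1,1)$.
\end{proof}

\subsection{Specialization of the parameter}

We will only be able to force values of $t$ from a set whose size is polynomial in $N$. The next lemma shows that this is enough. Its proof uses the classical trace formula for Bezoutians (cf.~\cite{SS}).

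\begin{lemma}\label{lemma:specialization}
Let $f_1,\ldots,f_M\in k[t,u_1,\ldots,u_M]$ have degree at most $M$ in $t$, and degrees $d_i\in\{1,2\}$ in $u$. Put $\Delta=\prod_id_i$. If $f(0,u)=0$ has $\Delta$ simple solutions, then $f(\zeta,u)=0$ has at least $\Delta/2$ simple solutions for all but at most $14M^3$ elements $\zeta\in k$.
\end{lemma}

\begin{proof}
Put $\cJ=\det(\partial f_i/\partial u_j)$. The scheme $C^\circ=\{f=0,\ \cJ\ne0\}$ is \'etale over the $t$-line. Let $C$ be its smooth projective completion, which may be disconnected. The degree of $t:C\to{\mathbb P}^1$ is at least $\Delta$ by assumption, and at most $\Delta$ by B\'ezout's theorem. For $P\in C$, let $e_P$ be the ramification index of $t$, and put $a_P=\max(0,-\ord_Pu_1,\ldots,-\ord_Pu_M)$.

A general affine linear function $\ell(u)$ has polar divisor $\sum a_PP$, and all its zeros lie in $C^\circ$. They are isolated points of the intersection $f_1=\cdots=f_M=\ell=0$ in ${\mathbb P}^1\times{\mathbb P}^M$. The hypersurfaces have bidegrees $(M,d_i)$ and $(0,1)$. Isolated points, counted with multiplicity, are bounded by the intersection number (\cite[Section~12.2]{Fulton}). Hence
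\begin{equation}\label{eq:height}
\sum_Pa_P\le M^2\Delta.
\end{equation}
The polynomial $\cJ$ has degree at most $M$ in $u$ and at most $M^2$ in $t$. So it has at most $2M^3\Delta$ poles on $C$, and therefore at most $2M^3\Delta$ zeros.

Let $t(P)=\zeta\in k$. We claim that
\begin{equation}\label{eq:ramification}
e_P\le\ord_P\cJ+2Ma_P+1.
\end{equation}
Let $K_P$ be the completion of the function field at $P$. It is a finite separable extension of $k((t-\zeta))$, generated by the $u_j$. Write $f_i(t,u')-f_i(t,u)=\sum_jb_{ij}(u'_j-u_j)$, where the $b_{ij}$ have degree at most $1$ in $(u',u)$. Then
\[
\beta(u',u)=\det(b_{ij})=\sum_r\beta'_r(u')\beta''_r(u)
\]
with polynomials $\beta'_r,\beta''_r$ over $k[t]$ of degree at most $M$. We have $\beta(u,u)=\cJ$. If $u'\ne u$ is a conjugate of $u$ over $k((t-\zeta))$, then the matrix $(b_{ij})$ kills $u'-u$, so $\beta(u',u)=0$. Consequently,
\[
y\cJ=\sum_r{\rm Tr}\big(y\beta'_r(u)\big)\beta''_r(u)\qquad(y\in K_P).
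\]
Take $y$ of order $Ma_P+1$. Then $y\beta'_r(u)$ has positive order, so its trace is divisible by $t-\zeta$. The right side thus has order at least $e_P-Ma_P$, which proves (\ref{eq:ramification}).

If $t(P)\in k$ and $P\notin C^\circ$, then $a_P>0$ or $\ord_P\cJ>0$. In this case (\ref{eq:ramification}) gives $e_P\le2\max(\ord_P\cJ,0)+3Ma_P$. The sum of $e_P$ over all such $P$ is therefore at most $7M^3\Delta$. At most $14M^3$ fibres contribute more than $\Delta/2$ to this sum. Every other fibre over $k$ contains at least $\Delta/2$ points of $C^\circ$.
\end{proof}

\subsection{A system of bounded size}\label{subsection:bounded}

Let $S=\sum_iE_{i+1,i}$ be the shift matrix of size $N$, and let $S^\ast$ be its transpose.

\begin{definition}\rm
A sequence of matrices $C_N\in\M_N(\ZZ[t^{\pm1}])$ is {\it definable} if there is a finite system of noncommutative polynomial equations over $\ZZ$ in $t,S,S^\ast$ and unknowns $Z_1,\ldots,Z_r$, independent of $N$, with the following property. For every $N$ and every commutative $\ZZ[t^{\pm1}]$-algebra $R$, it has a unique solution in $\M_N(R)$, and $Z_1=C_N$ in this solution.
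\end{definition}

\begin{lemma}\label{lemma:definable}
All coefficients of $(\ref{eq:system})$ are definable, and so is the scalar $t^{N^7}$.
\end{lemma}

\begin{proof}
Definability is preserved by sums, products, and inverses when they exist. Let $\Lambda=\diag(\lambda_i)$ be definable. Since $S$ is nilpotent, each of the equations
\[
Z=1-SS^\ast+S\Lambda ZS^\ast,\qquad Z=\Lambda(1-S^\ast S)+S^\ast ZS
\]
has a unique solution. These are $\diag(1,\lambda_0,\lambda_0\lambda_1,\ldots)$ and the scalar $\lambda_{N-1}$, respectively. In particular, if a scalar $\lambda$ is definable, then so are $\diag(\lambda^i)$ and $\lambda^N$. This gives $D$, $D^N$, and $t^{N^c}$ for each fixed $c$. Taking $\Lambda=tD^2$ gives $Q$. Finally, $G_0$ is the unique solution of $Z=(1-SS^\ast)(1-S^\ast)^{-1}+SZD^{-2}$.
\end{proof}

From now on, let $m\ge30$ and $N=m^2$. Choose $L\in\{N^7,N^7+1\}$ which is non-zero in $k$. We have $L>14(4N^2)^3+m^2$. By Lemmas~\ref{lemma:tzero} and \ref{lemma:specialization}, there is an $L$-th root of unity $\zeta\in k$, of order greater than $m$, such that the set $\Xi$ of simple solutions of (\ref{eq:system}) at $t=\zeta$ satisfies
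\begin{equation}\label{eq:Xi}
|\Xi|\ge2^{m^4-1}.
\end{equation}

Let $J$ be the shift matrix of size $m$, let $J^\ast$ be its transpose, and put $\Theta=\diag(\zeta^i)\in\M_m(k)$. For $t=\zeta$, the triple $(a,b,\theta)=(J,J^\ast,\Theta)$ satisfies
\begin{equation}\label{eq:small}
\theta a=ta\theta,\qquad b\theta=t\theta b,\qquad aba=a,\qquad(\theta-1)(1-ab)=0.
\end{equation}

\begin{lemma}\label{lemma:small}
Let $t\in k[\epsilon]$ reduce to $\zeta$. Every solution of $(\ref{eq:small})$ in $\M_m(k[\epsilon])$ which reduces to $(J,J^\ast,\Theta)$ is conjugate to $(J,J^\ast,\diag(t^i))$.
\end{lemma}

\begin{proof}
The eigenvalues of $\Theta$ are distinct, so we may assume that $\theta=\diag(\theta_i)$. Since $\zeta$ has order greater than $m$, the element $\theta_i-t\theta_j$ is a unit unless $i=j+1$. By the first two equations, $a$ and $b$ have non-zero entries only where $J$ and $J^\ast$ do. A diagonal conjugation makes $a=J$. Then $aba=a$ gives $b=J^\ast$. The first equation gives $\theta_{i+1}=t\theta_i$, and the last gives $\theta_0=1$.
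\end{proof}

Put $V=\M_m(k)$. We identify $\End(V)$ with $\M_N(k)$ by giving the basis element $E_{ij}$ the number $i+mj$. Let $\lambda(a)$ and $\rho(a)$ denote left and right multiplication by $a$ on $V$, and set
\[
(z_1,\ldots,z_6)=\big(\lambda(J),\lambda(J^\ast),\lambda(\Theta),\rho(J),\rho(J^\ast),\rho(\Theta)\big).
\]
These operators generate $\End(V)$. Put $e=1-z_1z_2=\lambda(E_{00})$ and $f=1-z_2z_1=\lambda(E_{m-1,m-1})$. Evaluating on the basis, we find that the shift of size $N$ and its transpose are
\begin{equation}\label{eq:shift}
S=z_1+e(1-z_2)^{-1}fz_5,\qquad S^\ast=z_2+f(1-z_1)^{-1}ez_4.
\end{equation}

Let $\Sigma$ be the following system of noncommutative polynomial equations over $\ZZ$. Every operator which occurs, including $t$ and the inverses, is regarded as an unknown.
\begin{enumerate}
\item The operator $t$ commutes with $z_1,\ldots,z_6$. The triple $(z_1,z_2,z_3)$ satisfies (\ref{eq:small}), and $(z_4,z_5,z_6)$ satisfies (\ref{eq:small}) with all products reversed.
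\item The equations (\ref{eq:shift}) and the defining systems in Lemma~\ref{lemma:definable} hold.
\item The equation $t^L=1$, written with the unknown for $t^{N^7}$, holds.
\item The equations (\ref{eq:system}) hold.
\end{enumerate}
Apart from the two choices for $L$, the system $\Sigma$ is independent of $m$ and $k$. Each $\xi\in\Xi$ gives a solution $z(\xi)=(z_1,\ldots,z_g)$ of $\Sigma$ in $\End(V)$. These solutions are distinct, and they have the same first six entries.

\begin{proposition}\label{prop:operators}
Let $\widetilde z$ be a solution of $\Sigma$ in $\End(V)[\epsilon]$ which reduces to $z(\xi)$. Assume that $\widetilde z_1,\widetilde z_2,\widetilde z_3$ are left multiplications and that $\widetilde z_4,\widetilde z_5,\widetilde z_6$ are right multiplications. Then $\widetilde z$ is conjugate to $z(\xi)$ by an operator $v\mapsto pvq$, where $p,q\in{\rm GL}_m(k[\epsilon])$ reduce to $1$.
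\end{proposition}

\begin{proof}
By Nakayama's lemma, $\widetilde z_1,\ldots,\widetilde z_6$ generate $\End(V)[\epsilon]$. So the entry $t$ of $\widetilde z$ is a scalar. By Lemma~\ref{lemma:small}, applied on both sides, we may assume that the first six entries are the left and right multiplications by $J,J^\ast,\diag(t^i)$. Then the equations (2) force $S$, $S^\ast$, and all definable matrices to take their standard values at $t$. Since $L\ne0$ in $k$, equation (3) gives $t=\zeta$. Finally, a simple solution of (\ref{eq:system}) has only the trivial lift to $k[\epsilon]$.
\end{proof}

\section{Rigid subalgebras and irreducible components}

In this section, we attach to each $\xi\in\Xi$ a configuration of subspaces of $\M_{2m}(k)$, and then a rigid subalgebra of degree $O(m)$. The word {\it bounded} will mean bounded independently of $k$, $m$ and $\xi$.

\subsection{A configuration of subspaces}

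Write $W=\M_{2m}(k)$ as the direct sum of four blocks $V_\alpha\cong V$, where $\alpha\in\{11,12,21,22\}$. For $v\in V$, let $v_\alpha$ be its copy in $V_\alpha$. For $\alpha\ne\beta$ and $z\in\End(V)$, put
\[
\Gamma_{\alpha\beta}(z)=\{v_\alpha-(zv)_\beta\mid v\in V\}.
\]
Then $\Gamma_{\alpha\beta}(0)=V_\alpha$ and $\Gamma_{\alpha\beta}(1)=\Gamma_{\beta\alpha}(1)$. For distinct $\alpha,\beta,\gamma$, we have von Neumann's formulas
\begin{align}
\Gamma_{\alpha\gamma}(wz)&=\big(\Gamma_{\alpha\beta}(z)+\Gamma_{\beta\gamma}(w)\big)\cap(V_\alpha+V_\gamma),\label{eq:mult}\\
\Gamma_{\alpha\beta}(z+w)&=\Big(\big[(\Gamma_{\alpha\beta}(z)+V_\gamma)\cap(\Gamma_{\alpha\gamma}(w)+V_\beta)\big]+\Gamma_{\gamma\beta}(1)\Big)\cap(V_\alpha+V_\beta).\label{eq:add}
\end{align}
The first follows by cancelling the $\beta$-component. For the second, note that the space in square brackets is $\{v_\alpha-(zv)_\beta-(wv)_\gamma\}$. Both formulas also hold over $k[\epsilon]$.

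For $a\in\M_m(k)$, define a right ideal and a left ideal of $W$ by
\[
{\sf R}(a)=\left\{\begin{pmatrix}v&w\\-av&-aw\end{pmatrix}\right\},\qquad
{\sf L}(a)=\left\{\begin{pmatrix}v&-va\\w&-wa\end{pmatrix}\right\}.
\]
We also put ${\sf R}(\infty)=V_{21}+V_{22}$ and ${\sf L}(\infty)=V_{12}+V_{22}$. Then
\begin{equation}\label{eq:ideals}
\begin{aligned}
{\sf R}(a)\cap{\sf L}(0)&=\Gamma_{11,21}(\lambda(a)),&\quad{\sf R}(a)\cap{\sf L}(\infty)&=\Gamma_{12,22}(\lambda(a)),\\
{\sf L}(a)\cap{\sf R}(0)&=\Gamma_{11,12}(\rho(a)),&{\sf L}(a)\cap{\sf R}(\infty)&=\Gamma_{21,22}(\rho(a)).
\end{aligned}
\end{equation}

Write each equation of $\Sigma$ as an equality between two sums of monomials. Let $\cZ\subseteq\End(V)$ consist of $0$, $1$, the entries of $z(\xi)$, and all partial products and partial sums which occur when these are evaluated at $z(\xi)$. Let $\cX=\cX(\xi)$ be the set of the following subspaces:
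\begin{enumerate}
\item $W$, and the ideals ${\sf R}(a)$, ${\sf L}(a)$ for $a\in\{0,\infty,1,J,J^\ast,\Theta\}$;
\item the $\Gamma_{\alpha\beta}(z)$ for $z\in\cZ$, which include the $V_\alpha$;
\item all sums and intersections formed on the right sides of (\ref{eq:mult}) and (\ref{eq:add}) for $z,w\in\cZ$.
\end{enumerate}
The cardinality of $\cX$ is bounded.

\begin{proposition}\label{prop:configuration}
Suppose that a lift $X'$ is given for each $X\in\cX$, such that $X\subseteq Y$ implies $X'\subseteq Y'$. Assume that $X'$ is a left (resp.\ right) ideal of $W[\epsilon]$ whenever $X$ is a left (resp.\ right) ideal of $W$. Then there are $p,q\in W[\epsilon]$ reducing to $1$ such that $pX'q=X[\epsilon]$ for all $X\in\cX$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:lifts}, the map $X\mapsto X'$ preserves every sum and intersection which stays in $\cX$.

The right ideal ${\sf R}(a)'$ consists of all matrices whose columns lie in a certain direct summand of $k[\epsilon]^{2m}$. For $a=0,\infty,1$, these three summands are pairwise complementary. After multiplying on the left by a suitable $p$, we may assume that they are trivial lifts. The other summands are then graphs, so ${\sf R}(a)'={\sf R}(a')$ for a matrix $a'$ reducing to $a$. Multiplication on the right does not change right ideals. Using it, we normalize the left ideals ${\sf L}(a)'$ in the same way.

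Taking intersections, we see that all $V_\alpha'$ are trivial. By (\ref{eq:ideals}) and (\ref{eq:mult}), so are all $\Gamma_{\alpha\beta}(1)'$. For $z\in\cZ$, the lift $\Gamma_{\alpha\beta}(z)'$ lies in $(V_\alpha+V_\beta)[\epsilon]$. Hence it equals $\Gamma_{\alpha\beta}(\widetilde z_{\alpha\beta})$ for an operator $\widetilde z_{\alpha\beta}$ reducing to $z$. Formula (\ref{eq:mult}) with one factor equal to $1$ gives $\widetilde z_{\alpha\beta}=\widetilde z_{\alpha\gamma}=\widetilde z_{\beta\gamma}$. So $\widetilde z=\widetilde z_{\alpha\beta}$ is independent of $\alpha$ and $\beta$.

By (\ref{eq:mult}) and (\ref{eq:add}), the map $z\mapsto\widetilde z$ preserves all sums and products which stay in $\cZ$. It also preserves $0$ and $1$. Thus $(\widetilde z_1,\ldots,\widetilde z_g)$ solves $\Sigma$. By (\ref{eq:ideals}), its first three entries are left multiplications and the next three are right multiplications. Let $p_0,q_0$ be given by Proposition~\ref{prop:operators}. Multiply all $X'$ by $\diag(p_0,p_0)$ on the left and by $\diag(q_0,q_0)$ on the right. This preserves our normalizations, and makes $\widetilde z=z$ for all $z\in\cZ$. The lifts in (1) and (2) are now trivial, and hence so are those in (3).
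\end{proof}

\subsection{The subalgebra $A(\xi)$}

We use block matrices with blocks of size $2m$. The block rows and columns are indexed by two symbols $\flat$, $o$, and by two symbols $X$, $X^+$ for each $X\in\cX$.

\begin{definition}\rm
Let $A(\xi)$ be the space of block matrices whose $(a,b)$-block lies in the following subspace $A_{ab}\subseteq W$. We put $A_{aa}=k\cdot1$ for all $a$, and, for $X\subseteq Y$ in $\cX$,
\[
\begin{array}{lll}
A_{\flat,o}=W,\qquad&A_{\flat,X}=WX,\qquad&A_{\flat,Y^+}=W,\\
&A_{o,X}=X,&A_{o,Y^+}=YW,\\
&A_{X,Y}=k\cdot1,&A_{X,Y^+}=W.
\end{array}
\]
All other $A_{ab}$ are zero. Here $WX$ and $YW$ are the left and right ideals generated by $X$ and $Y$.
\end{definition}

The table shows that $A_{ab}A_{bc}\subseteq A_{ac}$. So $A(\xi)$ is a subalgebra of degree $4m(|\cX|+1)$. Its off-diagonal blocks form a nilpotent ideal. Hence the block projections $e_a$ form a complete set of primitive orthogonal idempotents.

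\begin{proposition}\label{prop:rigid}
The subalgebra $A(\xi)$ is rigid.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:idempotents}, we need only consider a deformation $\bigoplus A'_{ab}$. The blocks with $A_{ab}=0$ or $A_{ab}=W$ are trivial lifts, and so are the diagonal blocks. For $X\in\cX$, the block $A'_{X,W}$ is generated by one matrix congruent to $1$. After a block diagonal conjugation, we may assume that this matrix is $1$ for all $X$. The inclusion $A'_{X,Y}A'_{Y,W}\subseteq A'_{X,W}$ then gives $A'_{X,Y}=k[\epsilon]\cdot1$ for $X\subseteq Y$.

Put $X'=A'_{o,X}$. Closure under multiplication gives
\begin{equation}\label{eq:closure}
X'\subseteq Y'\ \ (X\subseteq Y),\qquad W[\epsilon]X'\subseteq A'_{\flat,X},\qquad X'W[\epsilon]\subseteq A'_{o,X^+}.
\end{equation}
If $X$ is a left ideal, then $X'\subseteq W[\epsilon]X'\subseteq A'_{\flat,X}$, and both ends are lifts of $X$. So they are equal, and $X'$ is a left ideal. The same argument applies to right ideals.

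Take $p,q$ as in Proposition~\ref{prop:configuration}. Conjugate by the block diagonal matrix with $p$ at $o$, with $q^{-1}$ at each $X$, and with $1$ elsewhere. This keeps the $A'_{X,Y}$ trivial and makes all $X'$ trivial. By (\ref{eq:closure}), the lifts $A'_{\flat,X}$ and $A'_{o,X^+}$ now contain the trivial lifts, and hence equal them.
\end{proof}

\begin{lemma}\label{lemma:distinct}
The number of $\xi\in\Xi$ for which $A(\xi)$ is conjugate to a given subalgebra $A$ is bounded.
\end{lemma}

\begin{proof}
Fix a complete set of primitive orthogonal idempotents of $A$. Any two such sets are conjugate under a unit of $A$. So for each $\xi$ in question, we can choose a conjugation $A(\xi)\to A$ which maps the $e_a$ onto the fixed set. Record the images of the $e_a$ for the indices
\[
o,\quad W,\quad V_\alpha,\quad\Gamma_{\alpha\beta}(1),\quad\Gamma_{11,12}(z_i(\xi))\ \ (1\le i\le g).
\]
The number of possible records is bounded. We claim that the record determines $\xi$.

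Suppose that $\xi$ and $\xi'$ have the same record. Then $A(\xi)$ is conjugated to $A(\xi')$ by a block monomial matrix which matches the listed indices. Let $g_a\in{\rm GL}_{2m}(k)$ be its non-zero block in column $a$. Comparing the $(X,W)$-blocks, we see that $g_X$ is a scalar multiple of $g_W$ for each listed subspace $X$. Comparing the $(o,X)$-blocks, we see that $\varphi(w)=g_owg_W^{-1}$ maps each listed subspace for $\xi$ to the corresponding one for $\xi'$.

Since $\varphi$ preserves the $V_\alpha$ and the $\Gamma_{\alpha\beta}(1)$, it acts on all four blocks by the same $\psi\in{\rm GL}(V)$. Then $\psi z_i(\xi)\psi^{-1}=z_i(\xi')$ for all $i$. The first six entries agree and generate $\End(V)$, so $\psi$ is a scalar. Hence $\xi=\xi'$.
\end{proof}

\subsection{The number of irreducible components}

To reach every prescribed degree and rank, we need one more lemma.

\begin{lemma}\label{lemma:padding}
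Let $0<\eta<1/2$. If $n$ is large in terms of $\eta$, then $\M_n(k)$ has a rigid subalgebra of every dimension $d$ with $n\le d\le(1-\eta)n^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:series}, it suffices to find a subalgebra containing the diagonal matrices. Adding upper sets of matrix units to the diagonal gives all dimensions from $n$ to $\binom{n+1}{2}$. For larger $d$, let $\mu$ be minimal with $f=\binom{n+1}{2}+\binom\mu2-d\ge0$. Then $f<n$ and $\mu<(1-\eta)n+2$. So $\nu=n-\mu$ satisfies $\binom\nu2\ge f$ for large $n$. Take $\M_\mu(k)\ast A_2$, where $A_2\subseteq\M_\nu(k)$ contains the diagonal matrices and has dimension $\binom{\nu+1}{2}-f$.
\end{proof}

\begin{theorem}\label{th:irreducible}
For all $n$, $d$ and $k$, we have ${\rm rig}_{n,d}(k)\le{\rm irr}_{n,d}(k)\le2^{n^2}3^{n^4/4}$. For $0<\eta<1/2$, there are $c>0$ and $n_0$, independent of $k$, such that ${\rm rig}_{n,d}(k)\ge2^{cn^4}$ whenever $n\ge n_0$ and $\eta n^2\le d\le(1-\eta)n^2$.
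\end{theorem}

\begin{proof}
A rigid subalgebra has an open orbit by \cite[Theorem~1.3]{NT}. Distinct open orbits are dense in distinct irreducible components, which gives the first inequality.

The Grassmannian is covered by at most $2^{n^2}$ standard affine charts, of dimension $d(n^2-d)\le n^4/4$. A point of a chart is the graph of a linear map $\phi$, and has a basis which depends affinely on $\phi$. The conditions that $1$ and the products of these basis elements lie in the graph have degree at most $3$ in $\phi$. By B\'ezout's inequality (\cite[Section~12.3]{Fulton}), a subset of $k^M$ defined by equations of degree at most $3$ has at most $3^M$ irreducible components. This gives the second inequality.

For the lower bound, let $C$ be an absolute constant such that every $A(\xi)$ has degree at most $Cm$. Put $m=\lfloor\eta n/4C\rfloor$. For $\xi\in\Xi$, let $n_1\le\eta n/4$ and $d_1$ be the degree and the dimension of $A(\xi)$. Put $n_2=n-n_1$ and $d_2=d-d_1-n_1n_2$. For large $n$, we have
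\[
d_2\ge\eta n^2-n_1n\ge n_2,\qquad d_2\le(1-\eta)n^2\le(1-\eta/2)n_2^2.
\]
By Lemma~\ref{lemma:padding}, there is a rigid subalgebra $A_2\subseteq\M_{n_2}(k)$ of dimension $d_2$. By Proposition~\ref{prop:rigid} and Lemma~\ref{lemma:series}, $A(\xi)\ast A_2$ is a rigid $d$-dimensional subalgebra of $\M_n(k)$.

For fixed $m$, the degree $n_1$ takes a bounded number of values. So Lemmas~\ref{lemma:series} and \ref{lemma:distinct} show that each conjugacy class arises from a bounded number of $\xi$. By (\ref{eq:Xi}), we obtain ${\rm rig}_{n,d}(k)\ge2^{m^4-O(1)}$, which completes the proof.
\end{proof}

\begin{remark}\rm
By Corollary~\ref{cor:count}, there are only $\exp(O(n\log n))$ connected components. Hence, in the range of the theorem, a single connected component already contains $\exp(\Theta(n^4))$ open orbits.
\end{remark}

\section{Appendix: Connected components for $n\le4$}

In this appendix, we illustrate Theorem~\ref{th:connected} in small degrees. Table~\ref{table:count} is obtained by listing the types.

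Table~\ref{table:three} distributes the $26$ conjugacy classes of subalgebras of $\M_3(k)$ among the $13$ components, with the names used in \cite[Section~5]{NT}. A type is written as a word in its colours, and $[r]$ is a full interval of length $r$. The first subalgebra in each row is $A_\tau$. Only $d=4,5$ need an explanation. The orbits of ${\rm S}_7$ and ${\rm S}_8$ are closed, and they are open since $H^1=0$ by \cite[Section~5]{NT}. The algebras ${\rm S}_{14}={\rm D}_2\ast k$ and ${\rm S}_{13}=k\ast{\rm D}_2$ degenerate to ${\rm S}_{10}$ and ${\rm S}_{12}$. The orbit of $\M_2\times{\rm D}_1$ is stable under transposition, which reverses types, so its type is $aba$.

\begin{table}[h]
\caption{The number of connected components of $\Mold_{n,d}$}\label{table:count}
\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|cccccccccccccccc|}\hline
$d$&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
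$n=2$&1&1&1&1&&&&&&&&&&&&\\
$n=3$&1&1&1&3&3&1&2&0&1&&&&&&&\\
$n=4$&1&1&1&1&3&4&8&10&8&4&3&1&2&0&0&1\\ \hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{The connected components of $\Mold_{3,d}$}\label{table:three}
\small
\begin{tabular}{|c|c|c|l|}\hline
$d$&word&$\sum_c\delta_c$&subalgebras in the component\\ \hline
1&$aaa$&0&${\rm C}_3$\\
2&$aaa$&1&${\rm S}_1$ (up to conjugacy), ${\rm C}_2\times{\rm D}_1$\\
3&$aaa$&2&${\rm S}_4$, ${\rm S}_5$, ${\rm S}_2$, ${\rm S}_3$, ${\rm J}_3$, ${\rm N}_2\times{\rm D}_1$, ${\rm D}_3$\\
4&$aaa$&3&${\rm N}_3$, ${\rm S}_6$, ${\rm S}_9$, ${\rm B}_2\times{\rm D}_1$\\
4&$aab$&0&${\rm S}_7$\\
4&$abb$&0&${\rm S}_8$\\
5&$aab$&1&${\rm S}_{10}$, ${\rm S}_{14}$\\
5&$abb$&1&${\rm S}_{12}$, ${\rm S}_{13}$\\
5&$aba$&0&${\rm S}_{11}$, $\M_2\times{\rm D}_1$\\
6&$abc$&0&${\rm B}_3$\\
7&$[2]a$&0&${\rm P}_{2,1}$\\
7&$a[2]$&0&${\rm P}_{1,2}$\\
9&$[3]$&0&$\M_3$\\ \hline
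\end{tabular}
\end{table}

\end{document}
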